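\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{obs}[equation]{Observation}
\numberwithin{equation}{section}

\newcommand\Hrec[1]{\textsc{$#1$-Recolouring}}
\newcommand{\Conn}{\operatorname{Conn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cN}{\mathcal N}
\newcommand{\F}{\mathbb F_3}

\title{Reconfiguring Graph Homomorphisms Beyond the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a fixed graph $H$, the \Hrec{H} problem asks whether two homomorphisms from a graph $G$ to $H$ are linked by a sequence of homomorphisms in which one vertex changes colour at a time. Lee, Noel and Siggers proved that it is PSPACE-complete for certain quadrangulations and reflexive triangulations of the $2$-sphere. We prove that it is PSPACE-complete whenever the neighbourhood complex of $H$ has a non-trivial homotopy group in some dimension $k\geq2$, with no further hypothesis on $H$. The same holds for reflexive instances and the clique complex. This confirms, in every dimension, their prediction that a two-dimensional hole forces hardness, and it determines the complexity for all Kneser graphs.

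We also show that two conjectures fail under standard complexity assumptions. There is a connected reflexive graph $H$ for which the problem is in P although the $H$-colourings of some triangulated sphere do not all reconfigure to one another. There is also a bipartite graph $H$ for which the problem is NP-complete, so it has no dichotomy between P and PSPACE-complete.
\end{abstract}
\maketitle

\section{Introduction}

Graphs are undirected and, except for the covering graphs in Section~\ref{npSection}, finite. A graph is \emph{reflexive} if every vertex has a loop and \emph{irreflexive} if none has. An \emph{$H$-colouring} of $G$ is a homomorphism from $G$ to $H$. We say that $f$ \emph{reconfigures} to $g$ if they are joined by a sequence of $H$-colourings in which each step recolours one vertex, where a vertex with a loop must move to a neighbour of its current colour. The problem \Hrec{H}, which always lies in PSPACE, is the following.
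\begin{itemize}
\item[] \textbf{Instance:} A graph $G$ with two $H$-colourings $f$ and $g$.
\item[] \textbf{Question:} Can $f$ be reconfigured to $g$?
\end{itemize}

Cereceda, van den Heuvel and Johnson~\cite{CHJ} solved the case $H=K_3$ in polynomial time, and Wrochna~\cite{Wrochna} extended this to all irreflexive $C_4$-free graphs. Further algorithms, for reflexive graphs, digraphs and other structures, appear in~\cite{LNS2,MSS,LMS,Kimura}. Hardness has been proved one family at a time: for cliques on at least four vertices~\cite{BC}, for circular cliques of ratio at least four~\cite{BMMN} and for odd wheels~\cite{BLMNS}. The most general results that we know of are due to Lee, Noel and Siggers~\cite{LNS}. They proved PSPACE-completeness for $K_{2,3}$-free quadrangulations of the sphere other than $C_4$, and for reflexive $K_4$-free triangulations of the sphere other than the triangle. They also treated the projective plane and ``locally triangulated'' graphs. M\"uhlenthaler, Siggers and Suzan~\cite{MSS} later related the reflexive and irreflexive cases by a reduction.

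The gadgets in~\cite{LNS} depend on the local structure of the surface. Its authors nevertheless predicted that a two-dimensional hole in the clique complex should be enough, by analogy with a theorem of Larose~\cite{Larose} on retraction problems. Our main result proves this for spherical holes of every dimension $k\ge2$. The faces of the \emph{neighbourhood complex} $\cN(H)$ are the sets of vertices with a common neighbour, and the faces of the \emph{clique complex} of a reflexive graph are its cliques. A complex is \emph{aspherical} if $\pi_k$ of each of its components is trivial for all $k\geq2$.

\begin{thm}\label{mainThm}
Let $H$ be a graph, possibly with loops.
\begin{enumerate}[(a)]
\item If $\cN(H)$ is not aspherical, then \Hrec{H} is PSPACE-complete, even for bipartite instances.
\item If $H$ is reflexive and its clique complex is not aspherical, then \Hrec{H} is PSPACE-complete for reflexive instances.
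\end{enumerate}
\end{thm}

The two theorems of~\cite{LNS} on the sphere are special cases with $k=2$; see Section~\ref{appSection}. The condition is sufficient but not necessary for hardness: the result of~\cite{LNS} on locally triangulated graphs covers some aspherical examples, and is not implied by ours. Theorem~\ref{mainThm} also applies to graphs with no surface structure at all.

\begin{cor}\label{kneserCor}
If $H$ is irreflexive, connected and not bipartite, and $\pi_1(\cN(H))$ is finite, then \Hrec{H} is PSPACE-complete. For the Kneser graph $H=K(n,k)$, the problem is PSPACE-complete if $n\geq 2k+2$ and is in P otherwise.
\end{cor}

The prediction in~\cite{LNS} was accompanied by an explicit conjecture: for reflexive $H$, the problem should be PSPACE-complete as soon as some reflexive triangulation of a sphere has two $H$-colourings that do not reconfigure to one another. This hypothesis is weaker than that of Theorem~\ref{mainThm}(b), since a null-homotopic colouring can still be stuck. Unless $\mathrm{P}=\mathrm{PSPACE}$, it is too weak.

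\begin{thm}\label{frozenThm}
There are a connected reflexive graph $H$ and a reflexive triangulation $S$ of the $2$-sphere such that \Hrec{H} is in P, but some two $H$-colourings of $S$ do not reconfigure to one another.
\end{thm}

After Theorem~\ref{mainThm}, the natural goal is the dichotomy conjecture~\cite[Conjecture~2]{MSS}, which states that \Hrec{H} is in P or PSPACE-complete for every $H$. Our last result shows that this is false unless $\mathrm{P}=\mathrm{NP}$ or $\mathrm{NP}=\mathrm{PSPACE}$.

\begin{thm}\label{npThm}
There is a connected bipartite graph $H$ such that \Hrec{H} is NP-complete.
\end{thm}

In Section~\ref{overviewSection}, we pass from graphs to posets and reduce Theorem~\ref{mainThm} to two lemmas, which are proved in Sections~\ref{gadgetSection} and~\ref{asphSection}. Section~\ref{appSection} contains the applications and the proof of Theorem~\ref{frozenThm}. Section~\ref{npSection}, which can be read independently, contains the proof of Theorem~\ref{npThm}.

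\section{Overview of the Main Reduction}\label{overviewSection}

A \emph{truncated lattice} is a finite poset $P$ in which every non-empty set with an upper bound has a join and every non-empty set with a lower bound has a meet. A \emph{system} over $P$ consists of finitely many variables and inequalities $s\leq s'$, where each of $s,s'$ is a variable or an element of $P$. Its solutions are ordered coordinatewise. A \emph{path} is a sequence of solutions in which consecutive terms are comparable, and a \emph{space} is a connected component of the set of solutions of a system. Let $\Conn(P)$ be the problem of deciding whether two given solutions of a given system are joined by a path.

We regard each variable as a function on solutions. For a space $M$, we write $M[v\geq t]$ for the set of solutions in $M$ with $v\geq t$, and similarly for other conditions. Each component of such a set is again a space.

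Finite posets carry the topology in which the open sets are the down-sets, so that order-preserving maps are continuous. If $f\leq g$ are continuous maps from any topological space to a finite poset, then they are homotopic: use $f$ at times less than $1$ and $g$ at time $1$. By a theorem of McCord~\cite{McCord}, a finite simplicial complex is weakly homotopy equivalent to its poset of non-empty faces.

The first lemma combines known devices: strong collapses~\cite{BM}, a frozen copy of the target~\cite{LNS} and incidence graphs~\cite{MSS}.

\begin{lem}\label{posetLem}
Let $K$ be the complex in either part of Theorem~\ref{mainThm}. There is a truncated lattice $P$, weakly homotopy equivalent to $K$, such that $\Conn(P)$ reduces in polynomial time to \Hrec{H} for the instances specified in that part.
\end{lem}

\begin{proof}
A \emph{$K$-colouring} of a hypergraph without isolated vertices is a map from its vertices to $V(K)$ which sends each hyperedge to a face. Two $K$-colourings $f,g$ are \emph{contiguous} if $f(e)\cup g(e)$ is a face for every hyperedge $e$. Consider the problem of deciding whether two $K$-colourings are joined by a sequence of contiguities.

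This problem reduces to \Hrec{H}. In case (b), replace each hyperedge by a reflexive clique. In case (a), take the incidence graph, and colour each hyperedge $e$ with a common neighbour of $f(e)$. In both cases, a recolouring step induces a contiguity. Conversely, if $f$ and $g$ are contiguous, then we can recolour the vertices one by one, after first, in case (a), recolouring each $e$ with a common neighbour of $f(e)\cup g(e)$.

Suppose that every facet containing a vertex $v$ also contains $v'\neq v$. Sending $v$ to $v'$ is a simplicial retraction onto $K-v$ and a homotopy equivalence, and every instance for $K-v$ has the same answer for $K$. So we may assume that there is no such pair. Then the identity colouring of the hypergraph of facets of $K$ is contiguous only to itself.

Let $P$ be the set of non-empty intersections of facets, ordered by inclusion. This is a truncated lattice. Let $\overline\sigma$ be the least member of $P$ containing a face $\sigma$. The map $\sigma\mapsto\overline\sigma$ is a retraction of the face poset onto $P$ which lies above the identity, so $P$ is weakly equivalent to $K$.

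Given a system, build a hypergraph from a copy $K^*$ of the hypergraph of facets and a set $B_x$ of $|V(K)|$ new vertices for each variable $x$. For $c\in P$, let $B_c$ be the copy of $c$ in $K^*$. For a variable or constant $s$, let $e_s$ be the union of the sets $B_{s'}$ such that $s'=s$ or a chain of inequalities of the system leads from $s'$ up to $s$. Add the hyperedge $e_x$ for each variable $x$, and the hyperedge $e_c\cup B_F$ for each $c\in P$ and each facet $F\supseteq c$.

Encode a solution $\varphi$ by the colouring which is the identity on $K^*$ and maps each $B_x$ onto $\varphi(x)$. Comparable solutions have contiguous encodings. Every colouring $f$ reachable from an encoding is the identity on $K^*$, so $f(e_c)=c$ for all $c$. Hence $x\mapsto\overline{f(e_x)}$ is a solution, and this operation recovers $\varphi$ from its encoding. If $f$ and $g$ are contiguous, then the solution $x\mapsto\overline{f(e_x)\cup g(e_x)}$ lies above the solutions obtained from both. Thus the two instances have the same answer.
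\end{proof}

From now until the end of Section~\ref{asphSection}, $P$ is a truncated lattice. Our basic gadget is a pair of solutions which become connected only when a constraint is relaxed.

\begin{defn}
Let $b<a$ in $P$. A \emph{lock from $a$ to $b$} is a tuple $(Z,v,A,B)$, where $Z$ is a space, $v$ is a variable with $v\geq b$ on $Z$, and $A,B$ lie in different components of $Z[v\geq a]$. It is \emph{sharp} if $A,B$ lie in different components of $Z[v\geq t]$ whenever $b<t\leq a$. For $b>a$, reverse all of the inequalities. We write $a\to b$ if there is a lock from $a$ to $b$, and $a\Rightarrow b$ if there is a sharp one or $a=b$.
\end{defn}

\begin{obs}\label{lockObs}
If $a\to b$, then $a\Rightarrow t$ for some $t\neq a$ between $a$ and $b$. If $a\Rightarrow b$, then $t\Rightarrow b$ for every $t$ between $a$ and $b$.
\end{obs}

Here ``between'' includes the endpoints. For the first statement with $b<a$, take $t\in[b,a]$ maximal such that $A$ and $B$ are connected in $Z[v\geq t]$. For the second, use the same lock.

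\begin{defn}
We say that $P$ is \emph{one-way} if there are no $a,p$ with $a\Rightarrow p$ and $p\to a$.
\end{defn}

Theorem~\ref{mainThm} follows from Lemma~\ref{posetLem} and the next two lemmas.

\begin{lem}\label{hardLem}
If $P$ is not one-way, then $\Conn(P)$ is PSPACE-hard.
\end{lem}

\begin{lem}\label{asphLem}
If $P$ is one-way, then $P$ is aspherical.
\end{lem}

Both proofs use the fact that paths are themselves solutions of systems. After repeating terms, any path in a space $Z$ has the form $\pi=(z_0\leq z_1\geq z_2\leq\cdots z_\ell)$, with $\ell$ as large as we like. Such paths are described by $\ell+1$ copies of the system of $Z$ with inequalities between them. When we include a path in a system, we mean this construction, with a fixed $\ell$ large enough for all of the paths named in the proof.

Two consecutive paths in a system can exchange their contents. The pairs
\[\big((z_{\min(i,j)})_{i},\ (z_{\max(i,j)})_{i}\big),\qquad j=0,\dots,\ell,\]
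lead from (constant, $\pi$) to ($\pi$, constant). Consecutive pairs are comparable, only terms of $\pi$ occur, and the common endpoint travels along $\pi$. We call this \emph{sliding} $\pi$.

\section{Gadgets from Opposing Locks}\label{gadgetSection}

A lock gives a disjunction: if a path from $A$ to $B$ is cut into pieces, then the constraint must be relaxed on at least one piece. We first show that this, together with a ``not both'' gadget, gives hardness.

\begin{lem}\label{gadgetLem}
Let $p<a$ and $a\to p$. Suppose that there is a space $X$ with variables $x,y\in[p,a]$ such that every solution has $x=a$ or $y=a$, and $(x,y)$ takes both of the values $(a,p)$ and $(p,a)$. Then $\Conn(P)$ is PSPACE-hard.
\end{lem}

\begin{proof}
We use an intermediate problem, similar in spirit to the constraint logic of Hearn and Demaine~\cite{HD}. There are tokens, each with its own three positions arranged in a line, and some pairs of positions of different tokens are \emph{forbidden}. A configuration places every token without occupying a forbidden pair. A move shifts one token to an adjacent position. The question is whether one configuration can be reached from another.

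It is PSPACE-complete to decide whether two satisfying assignments of a 3-CNF formula are connected by single-variable flips through satisfying assignments~\cite{GKMP}. By padding, we may assume that each clause has three distinct variables. Give each variable a token with positions (false, moving, true). For each clause and each literal $\lambda$ in it, with other literals $\lambda',\lambda''$, add a token with positions ($\lambda'$, idle, $\lambda''$). Forbid ``idle'' while the variable of $\lambda$ is moving. Forbid $\lambda'$ unless its variable's token is in the position making $\lambda'$ true, and likewise for $\lambda''$. Start and end with all clause tokens idle. A valid flip can be simulated by first moving the relevant clause tokens to true literals. Conversely, a variable can be moving only while each clause containing it has another true literal, so recording the last truth value of each token yields a valid sequence of flips. Thus the token problem is PSPACE-hard.

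Now let $(Z,v,A,B)$ be a lock from $a$ to $p$, and fix a path $\pi$ from $A$ to $B$ in $Z$. For each token $\tau$, take variables $u_{\tau,1},u_{\tau,2},u_{\tau,3}\in[p,a]$ and three consecutive paths leading from $A$ to $B$, the $i$th of which must satisfy $v\geq u_{\tau,i}$. For each pair $u,u'$ which corresponds to a forbidden pair or equals $u_{\tau,1},u_{\tau,3}$, add a copy of $X$ with $x\leq u$ and $y\leq u'$.

Encode a configuration by setting $u_{\tau,i}=p$ at occupied positions and $u_{\tau,i}=a$ elsewhere. Use $\pi$ for the path at each occupied position and constant paths elsewhere. Put each copy of $X$ at a compatible one of two fixed solutions with values $(a,p)$ and $(p,a)$. A copy of $X$ with $u=u'=a$ moves freely, so all encodings of a configuration are connected. To simulate a move, adjust the copies of $X$ at the new position, lower its variable to $p$, slide $\pi$ there, and raise the old variable to $a$.

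Conversely, consider any solution connected to an encoding, and call a position \emph{active} if its variable is not $a$. By the lock, each token has an active position. By the copies of $X$, its active positions are one position or two adjacent ones, and no forbidden pair is active. So every choice of one active position per token is a configuration, and all such choices are connected by moves. Comparable solutions have nested sets of active positions. Hence a path of solutions yields a sequence of moves.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{hardLem}]
Choose $a\Rightarrow p$ and $p\to a$ with as few elements between $a$ and $p$ as possible. Reversing the order of $P$ if necessary, assume $p<a$. By Observation~\ref{lockObs}, there is $t\in(p,a]$ with $p\Rightarrow t$ and $t\Rightarrow p$. Minimality gives $t=a$, so $p\Rightarrow a$. Every $t$ with $p<t<a$ now satisfies $t\Rightarrow a$, and so, by minimality again,
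\begin{equation}\label{middleEq}
a\not\to t\quad\text{for } p<t<a.
\end{equation}

Let $(Z,v,A,B)$ be a sharp lock from $a$ to $p$. For variables $x,y\in[p,a]$, let $D(x,y)$ be the gadget consisting of two consecutive paths from $A$ to $B$, the first with $v\geq x$ and the second with $v\geq y$. By sharpness, it forces $x\wedge y=p$. Define $D'(x,y)$ dually from a sharp lock from $p$ to $a$. It forces $x\vee y=a$.

We claim that if both gadgets are satisfiable for the same values $x,y$, then $x=a$ or $y=a$. Otherwise, since $x\vee y=a$, both values lie strictly between $p$ and $a$. The common endpoint of the two paths in $D(x,y)$ has $v\geq x\vee y=a$. By \eqref{middleEq}, it is connected to both $A$ and $B$ in $Z[v\geq a]$, a contradiction.

Let $n=2|P|$. Take variables $x_1\geq\dots\geq x_n$ and $y_1\leq\dots\leq y_n$ in $[p,a]$, with gadgets $D(x_{i+1},y_i)$ and $D'(x_i,y_{i+1})$ for $1\leq i<n$. In any solution, some $i$ has $x_i=x_{i+1}$ and $y_i=y_{i+1}$. By the claim, $x_1=a$ or $y_n=a$.

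There is a solution with all $x_i=a$ and all $y_i=p$, in which each gadget has one constant path. Switch the variables between $a$ and $p$ in the order $x_n,y_n,x_{n-1},y_{n-1},\dots,x_1,y_1$. Each copy of $D$ sees the values $(a,p),(p,p),(p,a)$, and each copy of $D'$ sees $(a,p),(a,a),(p,a)$. At the middle value, we slide its non-constant path to the other side. This gives a path of solutions ending with all $x_i=p$ and all $y_i=a$. So Lemma~\ref{gadgetLem} applies with $(x,y)=(x_1,y_n)$.
\end{proof}

\section{One-Way Posets are Aspherical}\label{asphSection}

Throughout this section, $P$ is one-way. We will view a sphere in $P$ as a family of paths between two poles, and shorten all of these paths at once. It is easy to pull them in at either pole separately. The work lies in showing that both can be done together.

\subsection{Absorption}

The following terminology is borrowed from the absorbing subalgebras of Barto and Kozik~\cite{BK}, which preserve connectivity in a similar way. An \emph{extension} of a space $M$ is a space of a larger system whose solutions restrict to solutions in $M$.

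\begin{defn}
Let $N\subseteq M$ be defined by additional inequalities. We say that $N$ \emph{absorbs} $M$ if its preimage in every extension of $M$ is connected or empty.
\end{defn}

A non-empty absorbing set is a space, and absorption is transitive. If $c\Rightarrow b$, then there is no lock from $b$ to $c$, which gives the following.

\begin{obs}\label{absObs}
If $b\leq c$, $c\Rightarrow b$ and $u\leq c$ on a space $M$, then $M[u\leq b]$ absorbs $M$.
\end{obs}

This and all other statements in this subsection also hold with the order reversed. Call a pair $c\Rightarrow b$ \emph{persistent} if, whenever a variable lies between $b$ and $c$ on a space $M$ and takes the value $b$ somewhere on $M$, it takes the value $b$ on every non-empty set absorbing $M$. We will prove that every pair is persistent, using the next lemma for the induction step.

\begin{lem}\label{routeLem}
Let $N$ and $Z$ be spaces with variables $u$ and $v$, respectively. Suppose that $u\leq a$ on $N$, and let $A,B\in Z[v\geq a]$. Assume that $c\Rightarrow b$ is persistent whenever $u(m)\leq b\leq c\leq a$ for some $m\in N$. If, for some $m$, the solutions $(m,A)$ and $(m,B)$ are connected in
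\[W=\{(m,z)\in N\times Z: u(m)\leq v(z)\},\]
then $A$ and $B$ are connected in $Z[v\geq u(m^*)]$ for a single $m^*\in N$.
\end{lem}

\begin{proof}
A \emph{route with $k$ stages} from $z_0$ to $z_k$ consists of $z_0,\dots,z_k\in Z$ and $m_1,\dots,m_k\in N$, together with
\begin{itemize}
\item paths $\pi_i$ from $z_{i-1}$ to $z_i$ in $Z[v\geq u(m_i)]$, for $1\leq i\leq k$, and
\item paths $\rho_i$ from $m_i$ to $m_{i+1}$ in $N[u\leq v(z_i)]$, for $1\leq i<k$.
\end{itemize}
A step $(m,z)\leq(m',z')$ in $W$ can be made through $(m,z')\in W$, so there is a route from $A$ to $B$. Take one with $k\geq1$ minimum. We must show that $k=1$, so suppose that $k\geq2$.

Let $c=a\wedge v(z_1)$. Choose $b\in[u(m_1),c]$ maximal such that $A$ and $z_1$ are connected in $Z[v\geq b]$, and take $\pi_1$ inside this set. Then $c\Rightarrow b$. In the same way, with $c'=a\wedge v(z_{k-1})$, choose $b'\in[u(m_k),c']$ such that $c'\Rightarrow b'$ and $\pi_k$ can be taken in $Z[v\geq b']$.

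Consider the system whose solutions consist of
\begin{itemize}
\item a route with $k-1$ stages, with data $z_i',m_i',\pi_i',\rho_i'$,
\item a path $\pi'_0$ from $A$ to $z'_0$ with $v\geq b$, and a path $\pi'_k$ from $z'_{k-1}$ to $B$ with $v\geq b'$,
\item elements $t\in[b,c]$ and $t'\in[b',c']$ with $u(m'_1)\leq t$ and $u(m'_{k-1})\leq t'$.
\end{itemize}
One solution copies the first $k-1$ stages of our route and has $\pi_0'$ constant, $\pi_k'=\pi_k$, $t=b$ and $t'=c'$. Let $M$ be its space.

We claim that $t'$ takes the value $b'$ on $M$. Raise $t$ to $c$. Then move $z_0',m_1',z_1',\dots,m_{k-1}',z_{k-1}'$, in this order, as follows.
\begin{itemize}
\item Move $z'_{j-1}$ from $z_{j-1}$ to $z_j$ by sliding $\pi_j$ from the place of $\pi_j'$ to that of $\pi_{j-1}'$. At this time $m'_{j-1}$, $m'_j$ and all terms of $\rho'_{j-1}$, where they exist, equal $m_j$.
\item Move $m'_j$ from $m_j$ to $m_{j+1}$ by sliding $\rho_j$ from the place of $\rho'_j$ to that of $\rho'_{j-1}$, ignoring either place if it does not exist. At this time $\pi'_j$ is constant at $z_j$.
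\end{itemize}
The route constraints hold throughout. The constraints on $\pi_0'$ and $\pi_k'$ hold by the choice of $\pi_1$ and $\pi_k$. Those on $t,t'$ hold because $u\leq c$ on $\rho_1$ and $u\leq c'$ on $\rho_{k-1}$. At the end $m'_{k-1}=m_k$, so we can lower $t'$ to $b'$, as claimed.

By Observation~\ref{absObs}, the non-empty set $M[t=b]$ absorbs $M$. Since $c'\Rightarrow b'$ is persistent, some solution has both $t=b$ and $t'=b'$. In it, $u(m'_1)\leq b$ and $u(m'_{k-1})\leq b'$. So $\pi_0'$ can be joined to the first stage and $\pi_k'$ to the last. This is a route from $A$ to $B$ with $k-1$ stages, a contradiction.
\end{proof}

\begin{lem}\label{persistLem}
Every pair $a\Rightarrow p$ is persistent.
\end{lem}

\begin{proof}
We use induction on the number of elements between $a$ and $p$. The case $a=p$ is trivial, so by symmetry let $p<a$. Suppose that $u\in[p,a]$ takes the value $p$ on $M$, but not on a non-empty absorbing set $N$. Let $(Z,v,A,B)$ be a sharp lock from $a$ to $p$, and let $m\in N$.

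In $M\times Z$ with the constraint $u\leq v$, the solutions $(m,A)$ and $(m,B)$ are connected: move in $M$ until $u=p$, go from $A$ to $B$, and move back. By absorption, they are connected with the first coordinate staying in $N$. Since $u>p$ on $N$, the induction hypothesis allows us to apply Lemma~\ref{routeLem}. It connects $A$ to $B$ in $Z[v\geq u(m^*)]$ with $p<u(m^*)\leq a$, contradicting sharpness.
\end{proof}

\begin{lem}\label{coneLem}
For every $p\in P$, there is $q\leq p$ such that $M[w=q]$ absorbs $M$ whenever $w$ is a variable with $w\leq p$ on a space $M$.
\end{lem}

\begin{proof}
We use induction on $p$. If $p\to b$ for some $b<p$, then $p\Rightarrow t$ for some $t<p$. Then $M[w\leq t]$ absorbs $M$, and the element $q$ chosen for $t$ works for $p$.

Otherwise, take $q=p$. Let $Z$ be an extension of $M$ and let $A,B\in Z[w=p]$. Let $N$ be the space with one variable $u\leq p$. Setting $u=w$ along a path from $A$ to $B$ shows that Lemma~\ref{routeLem} applies with $a=p$ and $v=w$. So $A$ and $B$ are connected in $Z[w\geq b]$ for some $b\leq p$. As there is no lock from $p$ to $b$, they are connected in $Z[w=p]$.
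\end{proof}

\subsection{Shortening a Sphere}

Fix $k\geq2$ and let $S=S^{k-1}$. A \emph{sweep of length $r$} is a sequence of continuous maps $h_0,\dots,h_r:S\to P$, related alternately by $\leq$ and $\geq$ (starting with either), such that $h_0$ and $h_r$ are constant. Concatenating the homotopies between consecutive terms gives a map $S\times[0,r]\to P$ which is constant on each end, and hence a map $S^k\to P$. The sweep is \emph{essential} if this map is not null-homotopic.

Sweeps with the same pattern of inequalities which are comparable, or homotopic through sweeps, give homotopic maps. Adding or removing constant terms at an end does not affect whether a sweep is essential. An essential sweep has $r\geq2$.

\begin{lem}\label{sweepLem}
If some map $S^k\to P$ is not null-homotopic, then there is an essential sweep.
\end{lem}

\begin{proof}
Represent the map by $h:S\times[0,1]\to P$, constant near each end. The preimages of the principal down-sets form an open cover. By the Lebesgue number lemma, for large $n$, the set $h(\{y\}\times I)$ has an upper bound for every $y$ and every interval $I$ of length $2/n$. Put
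\[h_{2i}(y)=\bigvee h\big(\{y\}\times[\tfrac in,\tfrac{i+1}n]\big)\quad(0\leq i<n),\qquad h_{2i+1}=h_{2i}\vee h_{2i+2}\quad(0\leq i<n-1).\]
These maps are continuous by the tube lemma, and they form a sweep. After reparametrising time, its associated map lies above $h$, and so is homotopic to it.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{asphLem}]
Suppose that there is an essential sweep, and let $r$ be the minimum length of one. We treat the case that its pattern starts with $\leq$. The other case is the same, using the order-reversed forms of the absorption lemmas.

Let $E(p,x)$ be the poset of sequences $\gamma=(\gamma_0,\dots,\gamma_r)$ in $P$ with this pattern and with $\gamma_0=p$ and $\gamma_r=x$. A sweep with this pattern is a continuous map $h:S\to E(p,x)$. Choose an essential one such that $p$ is maximal for the given $x$, and $x$ is maximal or minimal for the given $p$, according as the pattern ends with $\geq$ or $\leq$. Since $k\geq2$, the sphere $S$ is connected. So $h$ maps into a single component $C$ of $E(p,x)$.

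\medskip\noindent\emph{Step 1: every $\gamma\in C$ satisfies $\gamma_1\Rightarrow p$ and $\gamma_{r-1}\Rightarrow x$.}
We prove the first statement, as the second is analogous. Let $a=\gamma_1$ and assume that $a>p$. The map $h$ is homotopic in $C$ to a map based at $\gamma$. View this as a map $\beta:D\to C$ from the $(k-1)$-disc with $\beta(\partial D)=\{\gamma\}$.

With no condition on the boundary, $\beta$ is homotopic to the constant map $\gamma$. Pairs with an upper bound in $C$ have joins, computed coordinatewise. Sampling the homotopy finely and inserting joins therefore gives continuous maps $\beta=\beta_0\leq\beta_1\geq\cdots\beta_\ell\equiv\gamma$. Let $Q$ be the finite poset of all sequences $\delta=(\delta^0\leq\delta^1\geq\cdots\delta^\ell)$ in $C$ with $\delta^\ell=\gamma$, and let $Q_0$ consist of those with $\delta^0=\gamma$. Then $(\beta_0,\dots,\beta_\ell)$ is a continuous map of pairs $(D,\partial D)\to(Q,Q_0)$.

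Consider the system whose solutions are pairs $(\varphi,v)$, where $\varphi:Q\to E(p,x)$ is order-preserving and $p\leq v\leq\varphi(\delta)_1$ for all $\delta\in Q_0$. Let $A=(\delta\mapsto\delta^0,a)$ and $B=(\delta\mapsto\gamma,a)$. These lie in the same space $Z$: lower $v$ to $p$ and pass through the maps $\delta\mapsto\delta^i$.

Suppose that $A$ and $B$ are connected in $Z[v\geq t]$ with $p<t\leq a$. Composing with $D\to Q$ gives a homotopy from $\beta$ to the constant map $\gamma$ during which $\partial D$ stays in $C_t=\{\eta\in C:\eta_1\geq t\}$. So $\beta$ is homotopic relative to $\partial D$ to a map into $C_t$. Hence there is an essential sweep with values in $C_t$. Raising its first term from $p$ to $t$ gives a comparable sweep, contradicting the choice of $p$. Thus $(Z,v,A,B)$ is a sharp lock from $a$ to $p$.

\medskip\noindent\emph{Step 2: there is a shorter essential sweep.}
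Consider the system whose solutions are tuples of order-preserving maps $g_1,\dots,g_{r+1}:C\to P$ such that, for each $\gamma\in C$,
\begin{itemize}
\item the sequence $p\leq g_1(\gamma)\geq g_2(\gamma)\leq\cdots g_{r+1}(\gamma),x$ alternates, and
\item $g_1(\gamma)$ lies between $p$ and $\gamma_1$, and $g_{r+1}(\gamma)$ lies between $x$ and $\gamma_{r-1}$.
\end{itemize}
We describe solutions by their values at $\gamma$. For $1\leq j\leq r-1$, let $n_j$ be the solution obtained from $(\gamma_1,\dots,\gamma_{r-1})$ by writing $\gamma_j$ three times. With $q\leq p$ as in Lemma~\ref{coneLem}, let
\[n_0=(p,q,\gamma_1,\dots,\gamma_{r-1}),\qquad n_r=(\gamma_1,\dots,\gamma_{r-1},x,x).\]
Consecutive terms of $n_0,\dots,n_r$ are comparable, so they lie in one space $M$. Each solution in $M$ gives a sweep $(p,g_1\circ h,\dots,g_{r+1}\circ h,x)$. The sweep given by $n_r$ is essential, and hence so are all of them.

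Impose the conditions $g_1(\gamma)=p$ for all $\gamma$, one at a time, and then the conditions $g_2(\gamma)=q$. The solution $n_0$ satisfies them all. By Step~1, Observation~\ref{absObs} and Lemma~\ref{coneLem}, the resulting set absorbs $M$.

Now impose the conditions $g_{r+1}(\gamma)=x$, one at a time. Each holds at $n_r\in M$, so Step~1 and Lemma~\ref{persistLem} show that the set stays non-empty. By Observation~\ref{absObs}, it continues to absorb $M$. We end with a solution in which $g_1$, $g_2$ and $g_{r+1}$ are constant. Then $(g_2\circ h,\dots,g_{r+1}\circ h)$ is an essential sweep of length $r-1$, a contradiction. By Lemma~\ref{sweepLem}, $P$ is aspherical.
\end{proof}

This completes the proof of Theorem~\ref{mainThm}.

\section{Quadrangulations, Kneser Graphs and Triangulated Spheres}\label{appSection}

We first recover the results of~\cite{LNS} on the sphere. A $2$-sphere which is a subcomplex of a $2$-dimensional complex is non-zero in homology, so that complex is not aspherical. This applies directly to the clique complex of a $K_4$-free triangulation other than the triangle.

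Now let $H\neq C_4$ be a $K_{2,3}$-free quadrangulation, and let $B$ be one side of its bipartition. One component of $\cN(H)$ is the union of the simplices $N(b)$ for $b\in B$, any two of which share at most an edge. Replace each simplex by the cone, with apex $b$, over the graph formed by its vertices and its shared edges. This does not change the homotopy type. The result is $H$ with every $4$-cycle filled in, which is a $2$-complex containing the sphere.

\begin{proof}[Proof of Corollary~\ref{kneserCor}]
The complex $\cN(H)$ is connected. It is homotopy equivalent to a finite complex with a free involution, the box complex (see~\cite{Matousek}), so its Euler characteristic is even. If it were aspherical with finite fundamental group, then it would have a finite contractible cover. This is impossible, as that cover would have Euler characteristic $1$. So Theorem~\ref{mainThm}(a) applies.

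Lov\'asz~\cite{Lovasz} proved that $\cN(K(n,k))$ is $(n-2k-1)$-connected, so it is simply connected when $n\geq2k+2$. When $n\leq 2k+1$, two distinct vertices have at most one common neighbour, and the algorithm of~\cite{Wrochna} applies.
\end{proof}

The next proof uses the power-set construction of Feder and Vardi~\cite{FV} and a greedy argument like the one for Horn formulas in~\cite{GKMP}.

\begin{proof}[Proof of Theorem~\ref{frozenThm}]
Start with the reflexive $4$-cycle on $\mathbb Z_4$. The vertices of $H$ are the non-empty subsets of $\mathbb Z_4$. Two sets are adjacent if every element of each has a neighbour in the other. Every set is adjacent to its neighbourhood, so $H$ is connected. If $X\sim X'$ and $Y\sim Y'$, then $X\cup Y\sim X'\cup Y'$.

Consequently, taking the pointwise union of a reconfiguration sequence with a fixed colouring gives a reconfiguration sequence, possibly with repetitions. So each reconfiguration class is closed under unions and has a largest member. If $f$ is not this member, then the union of $f$ with a sequence leading to it contains a step from $f$ which enlarges one colour. Greedily enlarging colours therefore finds the largest member in at most $3|V(G)|$ steps. Comparing the results for $f$ and $g$ solves \Hrec{H} in polynomial time.

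Triangulate a disc with the triangles $v_iv_{i+1}e_i$, $e_ie_{i+1}v_{i+1}$ and $e_ie_{i+1}z$ for $i\in\mathbb Z_4$. Let $S$ be the reflexive triangulation obtained by gluing two copies along the boundary. Colour $v_i$ with $\{i\}$, both copies of $e_i$ with $\{i,i+1\}$, and both copies of $z$ with $\mathbb Z_4$. This is an $H$-colouring. The only common neighbour of $\{i-1\}$, $\{i\}$ and $\{i+1\}$ is $\{i\}$, so no $v_i$ can ever change colour. Thus this colouring does not reconfigure to a constant one.
\end{proof}

\section{An NP-Complete Recolouring Problem}\label{npSection}

Wrochna's algorithm~\cite{Wrochna} reduces recolouring to simultaneous conjugacy in a free group. We replace the free group by a group acting on a product of two trees, designed so that simultaneous conjugacy is NP-complete.

\subsection{The Group}

The \emph{horizontal} generators are the triples $(a,c,\varepsilon)$, where $a,\varepsilon\in\F$ and $c:\F\to\F$ is any function. The \emph{vertical} generators are $[q]$ and $\langle y\rangle$ for $q,y\in\F$. Let $\Gamma$ be the group with these generators and all of the relations
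\begin{equation}\label{relEq}
\begin{aligned}
(a,c,\varepsilon)\,[q+a]&=[q]\,(a-q,c,\varepsilon),\\
(a,c,\varepsilon)\,\langle y+c(a)\rangle&=\langle y\rangle\,(a,c,\varepsilon+1).
\end{aligned}
\end{equation}
The first line is a linear bireversible automaton of the kind studied in~\cite{BDR,SS}.

In \eqref{relEq}, prescribing either horizontal letter and either vertical letter determines exactly one relation. The presentation complex is therefore a \emph{complete square complex}, and its universal cover is a product $T_1\times T_2$ of two trees~\cite{GM,Wise}. We use the following standard consequences.

The group $\Gamma$ acts on each tree, preserving an orientation of its edges, and acts simply transitively on the vertices of the product. Let $(o_1,o_2)$ be the base vertex. The horizontal and vertical generators freely generate subgroups $\Gamma_1$ and $\Gamma_2$, where $\Gamma_i$ is the stabiliser of $o_{3-i}$. Every $\gamma\in\Gamma$ factors uniquely in $\Gamma_1\Gamma_2$ and uniquely in $\Gamma_2\Gamma_1$. In both factorisations, the $\Gamma_i$-part has length $|\gamma|_i=\dist(o_i,\gamma o_i)$. They are computed in polynomial time by cancelling letters and by \emph{swapping} adjacent horizontal and vertical letters using \eqref{relEq}.

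For a tuple $\mathbf u=(u_j)$ of elements of $\Gamma$, write $\mathbf u^\gamma=(\gamma^{-1}u_j\gamma)$.

\begin{lem}\label{conjHard}
It is NP-hard to decide whether two tuples of horizontal words satisfy $\mathbf u^\gamma=\mathbf u'$ for some $\gamma\in\Gamma$.
\end{lem}

\begin{proof}
Positive 1-in-3-SAT, which is NP-complete~\cite{Schaefer}, is expressed over $\F$ by equations $a_j^2-a_j=0$ and $a_i+a_j+a_k-1=0$. Each equation has the form $\sum_{j=1}^n c_j(a_j)=0$ for a non-zero tuple $\mathbf c$ of functions. For $\mathbf a\in\F^n$, put
\[w_{\mathbf c}(\mathbf a,\varepsilon)=(a_1,c_1,\varepsilon)\cdots(a_n,c_n,\varepsilon).\]
Let $\mathbf u(\mathbf a,\varepsilon)$ be the tuple with one entry $w_{\mathbf c}(\mathbf a,\varepsilon)w_{\mathbf 0}(\mathbf a,\varepsilon)^{-1}$ for each equation. Let $L$ be the strictly lower triangular $n\times n$ matrix of ones. The relations give the following.
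\begin{itemize}
\item Conjugation by $[q]$ replaces $\mathbf a$ by $(I-L)\mathbf a-q\mathbf 1$, and conjugation by $[q]^{-1}$ applies the inverse map.
\item Conjugation by $\langle y\rangle^{\pm1}$ gives a tuple in $\Gamma_1$ if and only if $\mathbf a$ satisfies every equation, and in that case it gives $\mathbf u(\mathbf a,\varepsilon\pm1)$.
\end{itemize}
We claim that $\mathbf u(\mathbf 0,0)$ and $\mathbf u(\mathbf 0,1)$ are conjugate if and only if the equations have a solution.

For $0\le j<n$, the first non-zero entry of $L^j\mathbf 1$ is in position $j+1$. Hence the vectors $(I-L)^j\mathbf 1$ with $0\le j<n$ span $\F^n$, and every $\mathbf a$ can be reached from $\mathbf 0$ using $n$ letters $[q]$. If there is a solution, then we move to it, conjugate by $\langle0\rangle$, and move back.

Conversely, let $\gamma_2\gamma_1$ be a conjugator, with $\gamma_i\in\Gamma_i$. The entries of $\mathbf u(\mathbf 0,0)$ fix $o_2$ and $\gamma_2o_2$, and so fix the path between them. Thus conjugation by every prefix of the reduced word $\gamma_2$ gives a tuple in $\Gamma_1$. If there is no solution, then $\gamma_2$ has no letter $\langle y\rangle^{\pm1}$, so some $\mathbf u(\mathbf a,0)$ is conjugate to $\mathbf u(\mathbf 0,1)$ in the free group $\Gamma_1$. This is impossible, since killing the generators with $\varepsilon=1$ kills the second tuple but not the first.
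\end{proof}

For membership in NP, we do not bound the length of a conjugator by a polynomial. Instead, we compress its long portions using linear algebra.

\begin{lem}\label{linearLem}
Given a subspace $\rho\subseteq\F^n\times\F^n$ and two vectors, deciding whether they are connected in the undirected graph on $\F^n$ with edge set $\rho$ is in NP.
\end{lem}

\begin{proof}
Divide a walk into maximal \emph{runs} of forward or backward steps. Choose a connecting walk with the fewest runs and, subject to this, the fewest steps. Every run has length at most $3^n$.

Any linear relation $\sigma$ satisfies $\sigma\sigma^{-1}\sigma=\sigma$. So three consecutive runs of lengths $k_1\geq k_2\leq k_3$ could be replaced by one, taking $\sigma=\rho^{\pm k_2}$. Hence the run lengths strictly increase and then strictly decrease, with at most one tie at the top.

Also, no two consecutive runs are both longer than $n$. Indeed, suppose that $z$ and $z'$ reach a common vector in $n+1$ forward steps. The subspaces $\{w:(w,0)\in\rho^j\}$ increase with $j$ and are constant from $j=n$ on, so $(z'-z,0)\in\rho^n$. Then $z$ and $z'$ reach a common vector in $n$ steps, which shortens the walk. The backward case is the same.

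So there are at most $2n+1$ runs. A certificate lists their endpoints and their lengths in binary, and is checked by repeatedly squaring $\rho$.
\end{proof}

\begin{lem}\label{conjNP}
For each $\Lambda\in\{\Gamma_1,\Gamma_2,\Gamma\}$, deciding whether two tuples of words satisfy $\mathbf u^\gamma=\mathbf u'$ for some $\gamma\in\Lambda$ is in NP.
\end{lem}

\begin{proof}
Conjugation by $\Gamma_i$ preserves $|\cdot|_{3-i}$. If $\gamma=\gamma_1\gamma_2$, then $\mathbf u^{\gamma_1}$ has the vertical lengths of $\mathbf u$ and the horizontal lengths of $\mathbf u'$, so it can be guessed. It therefore suffices to treat $\Lambda=\Gamma_i$.

The \emph{shape} of a letter consists of its sign, its kind (triple, $[\,\cdot\,]$ or $\langle\,\cdot\,\rangle$) and, for a triple, its function $c$. Its remaining coordinates are its \emph{data}. Swaps preserve shapes, so each directed edge of either tree has a $\Gamma$-invariant shape.

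Take a shortest conjugator $\gamma\in\Gamma_i$, and apply it one letter at a time. No tuple is repeated. The successive values of $|u_j|_i$ are the distances by which $u_j$ moves the vertices of the path from $o_i$ to $\gamma o_i$. The displacement function of a tree automorphism is convex. So all intermediate tuples have polynomial size, and the lengths change at only polynomially many steps. We guess these steps and the tuples on either side of them. It remains to certify a stretch on which every $m_j=|u_j|_i$ is constant. Let $m=\max_j m_j$.

\medskip\noindent\emph{Case 1: $m=0$.}
All entries lie in $\Gamma_{3-i}$ and have fixed shapes. A step swaps a letter through each entry, and is allowed if that letter emerges unchanged. Call the step \emph{plain} if its letter is $[q]^{\pm1}$ or $(a,0,0)^{\pm1}$. For $i=1$, the condition that $\varepsilon$ emerges unchanged depends only on the shapes, so it holds throughout a non-empty stretch. Plain steps change only the coordinates $a$ (if $i=2$) or $q$ (if $i=1$), and the positive plain steps form a linear relation on these coordinates. By Lemma~\ref{linearLem}, it suffices to reduce the number of other steps to a polynomial.

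If $i=2$, a non-plain step adds the same constant $\pm1$ to all coordinates $\varepsilon$ and does nothing else. These coordinates never affect which steps are allowed. So all non-plain steps can be replaced by at most two repetitions of the first one.

If $i=1$, the step $(a,c,\varepsilon)^{\pm1}$ is allowed exactly when $(a,0,0)^{\pm1}$ is, and has the same effect on the coordinates $q$. It also adds to the vector of coordinates $y$ an increment which is linear in $c$ and independent of that vector. If there are $n$ coordinates $y$, then the total increment is a linear combination of at most $n$ of the individual increments. Rescale $c$ in those steps and make all other steps plain.

\medskip\noindent\emph{Case 2: $m>0$.}
Say that $m=m_1$. We may assume that the stretch has at least $2m$ steps. It runs along the translation axis of every $u_j$ with $m_j>0$. After inverting some entries, they all translate in its forward direction. Write each entry with its $\Gamma_i$-part first.

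The next letter $s$ of $\gamma$ is now forced to be the first letter of $u_1$. Conjugation by $s$ acts as follows. If $m_j>0$, check that $u_j$ begins with $s$, delete that letter, append $s$, and swap it leftwards through the $\Gamma_{3-i}$-part. If $m_j=0$, append $s$, swap it to the front, check that it is still $s$, and delete it.

The shapes of the $\Gamma_{3-i}$-parts never change. The shapes of the $\Gamma_i$-parts are read from the axis of $u_1$, whose shapes have period $m$, so they return after $m$ steps. Thus a block of $m$ steps is a fixed map $\Phi$ on the data, accompanied by polynomially many checks.

Let $V$ be the vector space of functions of the data spanned by the coordinates $\varepsilon,y$ and the monomials of degree at most two in the coordinates $a,q$. Its dimension is polynomial. Every function $c$ is a polynomial of degree at most two. So \eqref{relEq} shows that $\psi\mapsto\psi\circ\Phi$ is a linear map $V\to V$, computable in polynomial time, and that each check is the vanishing of some members of $V$.

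Guess the number $k$ of complete blocks in binary. It has polynomially many digits, since no tuple is repeated. Repeated squaring computes the result of $k$ blocks. By the Cayley--Hamilton theorem, the checks succeed in all $k$ blocks if they succeed in the first $\min(k,\dim V)$. The remaining steps are checked directly.
\end{proof}

\subsection{The Graph}

Let $T_i'$ be obtained from $T_i$ by replacing each edge with a path of length six. Let $\widetilde H$ be the component containing $(o_1,o_2)$ of the categorical product $T_1'\times T_2'$, in which two pairs are adjacent if they are adjacent in both coordinates. Define $H=\widetilde H/\Gamma$.

A non-identity element of $\Gamma$ moves every vertex of $\widetilde H$ by at least six in some coordinate. Indeed, in some coordinate it moves a nearest original vertex of the tree, and it inverts no edge. So $\widetilde H\to H$ is a covering, and $H$ is finite, connected and bipartite.

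Let $G$ be connected with at least one edge, and let $\widetilde G$ be its universal covering tree. An $H$-colouring $f$ lifts to $\tilde f=(f_1,f_2):\widetilde G\to\widetilde H$. There is a homomorphism $f_*:\pi_1(G)\to\Gamma$ with $\tilde f(\delta\tilde v)=f_*(\delta)\tilde f(\tilde v)$. The other lifts are the maps $\gamma\tilde f$, and they give the conjugates of $f_*$.

Adapting a definition of Wrochna~\cite{Wrochna}, call a closed walk in $G$ \emph{$i$-tight} for $f$ if $f_i$ maps a lift of its two-way infinite repetition to a walk without backtracking. The vertices on such walks are also called $i$-tight. Backtracking depends only on two consecutive edges, so these vertices, and a tight walk through each, can be found in polynomial time.

\begin{lem}\label{criterionLem}
The colouring $f$ reconfigures to $g$ if and only if $g$ has a lift with $g_*=f_*$ such that, for $i=1,2$, the numbers $d_i(v)=\dist(f_i(\tilde v),g_i(\tilde v))$ are even and vanish at all $i$-tight vertices of $f$. In that case $\frac12\sum_v(d_1(v)+d_2(v))$ steps suffice.
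\end{lem}

\begin{proof}
Closed walks of length four in $H$ lift to closed walks. So a recolouring step at $v$ lifts to a change at the lifts of $v$, which preserves $f_*$ and moves each coordinate by $0$ or $2$. It cannot change coordinate $i$ on an $i$-tight walk, as two distinct vertices of a tree have at most one common neighbour. This proves necessity.

For sufficiency, suppose that $d=\max_v d_i(v)>0$, and let $d_i(v)=d$. Let $s$ be the first vertex after $f_i(\tilde v)$ on the path to $g_i(\tilde v)$. If $f_i$ maps every neighbour of $\tilde v$ to $s$, then move $f_i(\tilde v)$ two steps along this path, and do the same at all lifts of $v$. This is a recolouring step which lowers $d_i(v)$ by two. It preserves the hypotheses, since by the first paragraph a step neither creates nor destroys tight walks.

Otherwise, some neighbour $\tilde w$ has $f_i(\tilde w)\neq s$. Then $f_i(\tilde w)$ is at distance $d+1$ from $g_i(\tilde v)$. So $d_i(w)=d$, and the path from $f_i(\tilde w)$ to $g_i(\tilde w)$ starts by going to $f_i(\tilde v)$. Repeat the argument at $\tilde w$. If no step is ever found, then we get an infinite walk of vertices with $d_i=d$ whose image does not backtrack. Between two traversals of the same directed edge of $G$, it contains an $i$-tight closed walk, a contradiction.
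\end{proof}

\begin{proof}[Proof of Theorem~\ref{npThm}]
For hardness, note that each horizontal generator $\alpha$ gives a closed walk of length six in $H$: the first coordinate goes from $o_1$ to $\alpha o_1$, while the second alternates between $o_2$ and a neighbour. Take the two tuples constructed in Lemma~\ref{conjHard}, whose words all have length $2n$. Let $G$ consist of cycles of length $12n+2$ sharing one vertex, with one cycle for each equation. For each tuple, colour every cycle by a step out and back, followed by the walk spelling the corresponding word. The initial backtrack ensures that there are no tight walks. By Lemma~\ref{criterionLem}, the two colourings reconfigure to one another if and only if the tuples are conjugate.

For membership in NP, we may assume that $G$ is connected and has an edge. The parity condition in Lemma~\ref{criterionLem} says that $f(v)$ and $g(v)$ are on the same side of $H$, which we check directly. We represent $f_*$ and $g_*$ by their values on a basis of $\pi_1(G)$.

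If there are no tight vertices, then we only need to certify that $f_*$ and $g_*$ are conjugate, which Lemma~\ref{conjNP} does. If there are both $1$-tight and $2$-tight vertices, then the lift in Lemma~\ref{criterionLem} has $d_1,d_2\leq2|V(G)|$. So a reconfiguration sequence of polynomial length serves as a certificate.

Suppose finally that there are $2$-tight vertices but no $1$-tight ones, the opposite case being the same. Choose a $2$-tight vertex $v$ such that $f_2(\tilde v)$ is an original vertex of $T_2$. We may choose lifts with $f_2(\tilde v)=g_2(\tilde v)=o_2$, or else the answer is no. The lifts of $g$ with $d_2(v)=0$ are then $\gamma\tilde g$ for $\gamma\in\Gamma_1$. Lemma~\ref{conjNP} certifies that one of them has $\gamma g_*\gamma^{-1}=f_*$.

It remains to test, without knowing $\gamma$, whether $\gamma g_2(\tilde w)=f_2(\tilde w)$ for each $2$-tight vertex $w$. Take a tight walk of length $\ell$ through $w$, and let $\delta\in\pi_1(G)$ translate its lift through $\tilde w$ by one period. Then $f_*(\delta)$ translates a line of $T_2'$ by $\ell$. Both $f_2(\tilde w)$ and $\gamma g_2(\tilde w)$ lie on this line, since they are moved by at most $\ell$. A vertex $z$ of the line is determined by $\dist(o_2,z)$ and $\dist(o_2,f_*(\delta)z)$. As $\gamma$ fixes $o_2$, the required equality holds if and only if
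\[\dist(o_2,f_2(\tilde w))=\dist(o_2,g_2(\tilde w))\quad\text{and}\quad\dist(o_2,f_2(\delta\tilde w))=\dist(o_2,g_2(\delta\tilde w)).\]
These conditions can be checked in polynomial time, which completes the proof.
\end{proof}

\end{document}
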